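\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition} \newtheorem{defn}{Definition}[section]
\theoremstyle{definition} \newtheorem{notation}[defn]{Notation}
\theoremstyle{remark} \newtheorem{rem}[defn]{Remark}
\theoremstyle{plain} \newtheorem{prop}[defn]{Proposition}
\theoremstyle{plain} \newtheorem{lem}[defn]{Lemma}
\theoremstyle{plain} \newtheorem*{thm*}{Theorem}
\theoremstyle{plain} \newtheorem{thm}{Theorem}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Meromorphic differentials, DR cycles and falling factorials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blot and Rossi which expresses Hodge integrals over strata of meromorphic differentials through Hodge integrals over the double ramification cycle. In genus $g$ the two integrals are polynomials with the same part of degree $2g$. The residue theorem gives the first one a simplex of zeros, and these zeros determine the rest of it. The proof uses no integrable hierarchy, and no Hodge integral has to be evaluated. It also yields the extension of Blot, Rossi and Sauvaget to the Hodge cohomological field theory, and a further extension that they expected.
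\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Integrals over the double ramification (DR) cycle attach an integrable hierarchy to every cohomological field theory (CohFT). This construction is due to Buryak \cite{Bur15}, and its quantization to Buryak and Rossi \cite{BuR16}. Blot and Rossi \cite{BR24} built a second hierarchy from the strata of meromorphic differentials, called the MD hierarchy. Their main theorem compares the two for the trivial CohFT. It concerns the integral of $\psi_0^d\lambda_l$ over a genus $g$ stratum with a simple pole at the marked point $0$. This integral is obtained from the corresponding DR integral by keeping the monomials of degree $2g$ and turning powers into falling factorials.

The proof in \cite{BR24} starts from two known facts, the polynomiality of the DR cycle and the star graph formula for the twisted DR cycle. It then goes through quantum integrability. One computes the commutator of a star product, obtains commuting Hamiltonians from splitting formulas for $\psi$-classes, evaluates the first Hamiltonian on both sides, and concludes with a quantum and singular version of a uniqueness lemma of Buryak. Blot, Rossi and Sauvaget \cite{BRS25} later treated the classes $\psi_0^d\lambda_l\lambda_{l'}$ by the same method. We know of no other proof.

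The purpose of this paper is to show that the two starting facts are enough, provided that the twist $k$ is counted among the variables of the DR polynomial. Passing from $k=0$ to $k=1$ is then a translation of the variables, so it preserves the part of degree $2g$. Passing from the twisted DR cycle to the stratum changes the integral by terms of lower genus, and so preserves that part as well. Finally, a differential cannot have a simple pole as its only pole. The integral over the stratum therefore vanishes at all $m\in\Z_{\geq0}^n$ with $\sum m_i<2g$, and this says exactly that it contains no factorial monomial of degree less than $2g$.

Several of these ideas have appeared before. The reduction of the star graph formula to elliptic tails, and the induction on the genus which it permits, come from \cite[Section 7]{BR24}; we prove them again here. The closest precedent for the last step is \cite[Section 4]{BRS25}. There the residue theorem and interpolation in one variable determine $\int_{\Hbar_g(-1,m,2g-1-m)}\psi_0\lambda_g\lambda_{g-1}$ up to a constant. The constant is found by a separate computation, and the result serves as input for the integrability argument. The twist is treated as a variable in \cite{CSS21,BMP25}. Our contribution is to observe that the zeros suffice in any number of variables, and that varying the twist supplies all the remaining constants at once.

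\subsection{Plan of the paper}

Section~\ref{sec:cycles} recalls the cycles and the two facts about them that we need. The main theorem and its extension to other CohFTs are stated in Section~\ref{sec:statements}. Section~\ref{sec:proof} contains the whole proof of the main theorem.

Section~\ref{sec:further} proves the extension. It also includes a short proof of the known polynomiality of the DR cycle, because we use the bound on its degree jointly in the twist and the weights.

\section{Strata of differentials and double ramification cycles}
\label{sec:cycles}

\begin{notation}
For a list $m=(m_1,\dots,m_n)$ we put $|m|=\sum m_i$. For $s\in\Z_{\geq0}^n$ we put
\[
s!=\prod_{i=1}^n s_i!,\qquad m^s=\prod_{i=1}^n m_i^{s_i},\qquad
m^{\underline{s}}=\prod_{i=1}^n m_i(m_i-1)\cdots(m_i-s_i+1).
\]
The degree of a polynomial is its total degree, and $\deg 0=-\infty$. The \emph{factorial monomial} $m^{\underline s}$ is $m^s$ plus terms of lower degree. Hence the factorial monomials with $|s|\leq D$ form a basis of the polynomials of degree at most $D$. We write $[a^s]Q$ for the coefficient of $a^s$ in a polynomial $Q(a)$.
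\end{notation}

Throughout this section $2g-2+N>0$. The marked points of $\Mbar_{g,N}$ are numbered from $0$. As usual, $\psi_i$ is the cotangent line class at the point $i$, and $\lambda_l$ is the $l$-th Chern class of the Hodge bundle, which has rank $g$.

\subsection{Strata of differentials}

Let $\mu\in\Z^N$ with $|\mu|=2g-2$. Consider the smooth pointed curves that carry a meromorphic differential with divisor $\sum\mu_ix_i$. We write $\Hbar_g(\mu)$ for the closure of this locus in $\Mbar_{g,N}$, and also for its class, which is zero if the locus is empty. The stratum has pure codimension $g$ if some $\mu_i$ is negative. If all $\mu_i\geq0$, it has pure dimension $2g-2+N$, see \cite{FP18}.

\subsection{Twisted double ramification cycles}

Let $k\in\Z$ and $A\in\Z^N$ satisfy $|A|=k(2g-2+N)$. We set
\[
\DR_g(k;A)=2^{-g}\,{\rm P}_g^{g,k}(A)\in H^{2g}(\Mbar_{g,N}),
\]
where ${\rm P}_g^{g,k}$ is Pixton's class \cite[Section 1.1]{JPPZ17}; its formula is recalled in Section~\ref{subsec:polynomiality}. The usual and the twisted DR cycles are
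\[
\DR_g(A)=\DR_g(0;A),\qquad \DR^1_g(\mu)=\DR_g(1;\mu_0+1,\dots,\mu_{N-1}+1).
\]
The first equality is \cite[Theorem 1]{JPPZ17} and the second is a definition.

\begin{prop}[\cite{Pix23,Spe24}; see {\cite[Section 1.3]{BMP25}} for this formulation]
\label{prop:polynomiality}
On the lattice $|A|=k(2g-2+N)$, the class $\DR_g(k;A)$ is a polynomial in $(k,A)$ of degree at most $2g$.
\end{prop}

\subsection{The star graph formula}

Suppose that $|\mu|=2g-2$ and that some $\mu_i$ is negative. A \emph{star graph} is a stable graph $\Gamma$ of genus $g$ with $N$ legs and a distinguished \emph{central} vertex, subject to two conditions. Every leg with $\mu_i<0$ is at the central vertex, and every edge joins the central vertex to one of the other vertices, called \emph{outlying}.

Given a function $I$ from the edges to $\Z_{>0}$, we assign an order to each half-edge. The leg $i$ has order $\mu_i$. The edge $e$ has order $-I(e)-1$ at its central end and $I(e)-1$ at its outlying end. Let $\mu_v$ be the list of orders at the vertex $v$. We call $I$ a \emph{twist} of $\Gamma$ if $|\mu_v|=2g(v)-2$ for all $v$. Let $\xi_\Gamma$ be the gluing map of $\Gamma$.

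\begin{thm*}[{\cite[Appendix A.4, Conjecture A]{FP18}}, proved in \cite{HS21,BHPSS23}]
Summing over all star graphs and all their twists, we have
\begin{equation}
\label{eq:star}
\DR^1_g(\mu)=\sum_{\Gamma}\sum_{I}\frac{\prod_e I(e)}{|{\rm Aut}\,\Gamma|}\;\xi_{\Gamma*}\Big(\prod_{v}\Hbar_{g(v)}(\mu_v)\Big).
\end{equation}
\end{thm*}

\section{Hodge integrals over strata of differentials}
\label{sec:statements}

\subsection{Main theorem}

Fix $d\geq0$. For $g,n\geq0$ with $2g+n>0$, for $0\leq l\leq g$ and for $m,a\in\Z^n$, we define
\[
P_{g,l}(m)=\int_{\Hbar_g(-1,m_1,\dots,m_n,2g-1-|m|)}\psi_0^d\lambda_l,
\qquad
Q_{g,l}(a)=\int_{\DR_g(0,a_1,\dots,a_n,-|a|)}\psi_0^d\lambda_l .
\]
The integer $n$ is read off from the number of arguments. By Proposition~\ref{prop:polynomiality}, $Q_{g,l}$ is a polynomial of degree at most $2g$.

\begin{thm}[Main theorem, {\cite[Theorem 1]{BR24}}]
\label{thm:main}
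For all $m\in\Z^n$ we have
\[
P_{g,l}(m)=\sum_{s\in\Z_{\geq0}^n,\ |s|=2g}\big([a^s]Q_{g,l}\big)\,m^{\underline{s}}.
\]
In other words, $P_{g,l}$ is a polynomial, and its coefficient of $m^{\underline s}$ is $[a^s]Q_{g,l}$ if $|s|=2g$ and zero otherwise.
\end{thm}

We prove this in Section~\ref{sec:proof}. The polynomiality of $P_{g,l}$ is not assumed.

\begin{rem}
The Hamiltonian densities of the MD hierarchy are generating series of the numbers $P_{g,l}(m)$, with weights $q_{m_1}\cdots q_{m_n}(ix)^{|m|-2g}$. Put $u_j=\partial_x^j\sum_{p\in\Z}q_p(ix)^p$. Then
\[
\sum_{m\in\Z^n}m^{\underline s}\,q_{m_1}\cdots q_{m_n}(ix)^{|m|-2g}=(-1)^g\,x^{|s|-2g}\,u_{s_1}\cdots u_{s_n}.
\]
The DR densities are the analogous series of the terms $(-i)^{|s|}\big([a^s]Q_{g,l}\big)u_{s_1}\cdots u_{s_n}$. So Theorem~\ref{thm:main} says that the MD densities are the part $|s|=2g$ of the DR densities. This is the equivalent form $H_d=(H_d^{\DR})^{[0]}$ given in \cite[Section 5.3]{BR24}.
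\end{rem}

\subsection{Extension to other CohFTs}

The same proof gives the following statement, which was expected in \cite[Section 1.3]{BRS25}.

\begin{prop}
\label{prop:cohft}
Let $c_{g,N}:V^{\otimes N}\to H^{\rm even}(\Mbar_{g,N})$ be a CohFT. Suppose that
\begin{equation}
\label{eq:hypothesis}
\int_{\Hbar_h(\mu)}\lambda_j\,c_{h,p}(v)=0
\qquad\text{for all $p\geq2$, $\mu\in\Z_{\geq0}^p$, $j\geq0$ and $v\in V^{\otimes p}$}.
\end{equation}
Then Theorem~\ref{thm:main} holds with $\psi_0^d\lambda_l$ replaced by $\psi_0^d\lambda_l\,c_{g,n+2}(v)$, for any $v\in V^{\otimes(n+2)}$.
\end{prop}

The Hodge CohFT $c_{g,N}=\sum_j t^j\lambda_j$ satisfies \eqref{eq:hypothesis}. Indeed, $\lambda_h^2=0$ in genus $h\geq1$, so a nonzero product of two $\lambda$-classes has degree at most $2h-1$, while $\Hbar_h(\mu)$ has dimension at least $2h$. Taking coefficients in $t$, we obtain Theorem~\ref{thm:main} for $\psi_0^d\lambda_l\lambda_{l'}$. This is the main theorem of \cite{BRS25}.

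\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Strategy of the proof}
\label{subsec:strategy}

We compare $P_{g,l}$ and $Q_{g,l}$ through the twisted integral
\[
T_{g,l}(m)=\int_{\DR^1_g(-1,m_1,\dots,m_n,2g-1-|m|)}\psi_0^d\lambda_l .
\]
We shall check three properties.
\begin{enumerate}
\item The function $T_{g,l}$ is a polynomial, and $\deg(T_{g,l}-Q_{g,l})<2g$.
\item For all $m\in\Z^n$ we have
\[
T_{g,l}(m)=P_{g,l}(m)+\sum_{j=1}^{l}\frac{1}{24^j\,j!}\,P_{g-j,\,l-j}(m,\underbrace{-2,\dots,-2}_{j}).
\]
\item If $s\in\Z_{\geq0}^n$ and $|s|<2g$, then $P_{g,l}(s)=0$.
\end{enumerate}

Let us first deduce the theorem from them. We claim that $P_{g,l}$ is a polynomial with
\begin{equation}
\label{eq:top}
\deg(P_{g,l}-Q_{g,l})<2g,
\end{equation}
and hence of degree at most $2g$. We argue by induction on $g$, for all $n$ and $l$ at once. The sum over $j$ in item 2 is empty if $g=0$. If $g>0$, it is a polynomial of degree at most $2g-2$ by the induction hypothesis. In both cases the claim follows from item 1.

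Now expand $P_{g,l}=\sum_s c_s\,m^{\underline s}$. By \eqref{eq:top}, we have $c_s=0$ for $|s|>2g$ and $c_s=[a^s]Q_{g,l}$ for $|s|=2g$. It remains to show that $c_s=0$ for $|s|<2g$. If not, choose $s$ with $c_s\neq0$ and $|s|$ minimal, so that $|s|<2g$. Any other $t$ with $c_t\neq0$ has $t_i>s_i$ for some $i$, and then $m^{\underline t}$ vanishes at $m=s$. Hence $P_{g,l}(s)=c_s\,s!\neq0$. This contradicts item 3, and the theorem follows.

\subsection{Proof of item 1}

By Proposition~\ref{prop:polynomiality}, the function
\[
D(k,a_1,\dots,a_n)=\int_{\DR_g(k;\,0,a_1,\dots,a_n,\,k(2g+n)-|a|)}\psi_0^d\lambda_l
\]
is a polynomial of degree at most $2g$ in its $n+1$ variables. By definition,
\[
Q_{g,l}(m)=D(0,m_1,\dots,m_n),\qquad T_{g,l}(m)=D(1,m_1+1,\dots,m_n+1).
\]
Translating all the variables of $D$ by $1$ changes it by a polynomial of degree less than $2g$. Setting $k=0$ in this difference gives item 1.

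\subsection{Proof of item 2}

We integrate $\psi_0^d\lambda_l$ against \eqref{eq:star} with $\mu=(-1,m,2g-1-|m|)$. The point $0$ is a pole, so $\psi_0$ lives on the central vertex. The total Chern class of the Hodge bundle pulls back under $\xi_\Gamma$ to the product of those of the vertices. Thus each outlying vertex contributes the integral of a single $\lambda$-class over its stratum.

Consider an outlying vertex of genus $h$ with $p\geq1$ half-edges, legs included. Its orders are nonnegative and add up to $2h-2$, so $h\geq1$. Its stratum has dimension
\[
2h-2+p=h+(h-1)+(p-1),
\]
whereas a nonzero $\lambda$-class has degree at most $h$. So the integral vanishes unless $h=p=1$. In that case the vertex has no legs, its only edge has $I(e)=1$, and the integral is $\int_{\Mbar_{1,1}}\lambda_1=\frac1{24}$.

For each $j$ with $0\leq j\leq l$, we are left with the graph that has $j$ such elliptic tails. It has $j!$ automorphisms. Its central vertex has genus $g-j$, carries the class $\psi_0^d\lambda_{l-j}$, and has the orders $\mu$ together with $j$ orders equal to $-2$. Since
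\[
2g-1-|m|=2(g-j)-1-(|m|-2j),
\]
the integral at the central vertex is $P_{g-j,l-j}(m,-2,\dots,-2)$. This proves item 2.

\subsection{Proof of item 3}

All the numbers $s_1,\dots,s_n$ and $2g-1-|s|$ are nonnegative. A differential with orders $(-1,s,2g-1-|s|)$ on a smooth curve would therefore have exactly one pole, with nonzero residue. The residue theorem rules this out. So the locus is empty, as is its closure, and $P_{g,l}(s)=0$.

This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Proposition~\ref{prop:cohft} and Proposition~\ref{prop:polynomiality}}
\label{sec:further}

\subsection{Proof of Proposition~\ref{prop:cohft}}

Define $P$, $Q$ and $T$ with the new integrand. The proofs of items 1 and 3 do not depend on the integrand, so only item 2 needs attention.

By the gluing axioms of a CohFT, the contribution of a star graph is a sum of products of integrals over its vertices. By \eqref{eq:hypothesis}, it vanishes unless every outlying vertex has a single half-edge. Such a vertex has genus $h\geq1$ and no legs. Its edge has $I(e)=2h-1$, which gives the order $-2h$ at the central vertex. None of these data depend on $m$.

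Therefore $T(m)-P(m)$ is a finite linear combination, with coefficients independent of $m$, of terms $P'(m,-2h_1,\dots,-2h_j)$ with $j\geq1$. Here $P'$ is an integral of the same kind as $P$, in genus $g-\sum h_i<g$. This is all that the argument of Section~\ref{subsec:strategy} requires, with the induction running over all $n$, $l$ and $v$ at once. \qed

\subsection{Proof of Proposition~\ref{prop:polynomiality}}
\label{subsec:polynomiality}

The argument below is a variant of Spelier's \cite[Section 4]{Spe24}, from which we take the idea of shifting the weight of one edge. We keep track of the degree.

Let $\Gamma$ be a connected graph with oriented edges and first Betti number $h^1$. Let $L$ be the lattice of integer vectors $b=(b_v)$, indexed by the vertices, with $\sum b_v=0$. For an edge $e$, let $\partial e\in L$ be its source minus its target. The vectors $\partial e$ along a spanning tree form a basis of $L$.

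For $b\in L$ and $r\geq1$, let $W_r(b)$ be the set of edge weights $w_e\in\{0,\dots,r-1\}$ with $\sum_e w_e\,\partial e\equiv b \pmod r$. It has $r^{h^1}$ elements. For a polynomial $F$ in variables $x_e$ indexed by the edges, put
\[
S_\Gamma(F,b,r)=r^{-h^1}\sum_{w\in W_r(b)}F(w).
\]
For fixed $b$ and large $r$, this is a polynomial in $r$ by \cite[Proposition $3''$]{JPPZ17}. (To match the setting there, take $k=0$ and give each vertex $v$ a positive genus and a leg of weight $-b_v$.) Let $S_\Gamma(F,b)$ be its constant term.

\begin{lem}
\label{lem:graph}
The function $b\mapsto S_\Gamma(F,b)$ is a polynomial on $L$ of degree at most $\deg F$.
\end{lem}

We first deduce the proposition. By definition, $\DR_g(k;A)$ is the constant term in $r$ of the codimension $g$ part of
\[
\exp\Big(\frac12\sum_i A_i^2\psi_i-\frac{k^2}{2}\kappa_1\Big)
\sum_{\Gamma}\frac{r^{-h^1}}{|{\rm Aut}\,\Gamma|}\sum_{w\in W_r(b)}
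\xi_{\Gamma*}\prod_e\frac{1-\exp\big(-\frac12w_e(r-w_e)\Psi_e\big)}{\Psi_e}.
\]
Here $\Gamma$ runs over all stable graphs, each with a chosen orientation, and $\Psi_e$ is the sum of the two $\psi$-classes at the node $e$. For a vertex $v$ of valence $n(v)$, the entry $b_v$ is $k(2g(v)-2+n(v))$ minus the sum of the $A_i$ over the legs at $v$. In particular $b$ is linear in $(k,A)$.

Since each $S_\Gamma(F,b,r)$ is polynomial in $r$, replacing $w_e(r-w_e)$ by $-w_e^2$ does not change the constant term. Hence $\DR_g(k;A)$ is a finite sum of fixed classes multiplied by
\[
k^{2\alpha}\prod_iA_i^{2\beta_i}\cdot S_\Gamma\Big(\prod_e x_e^{2\gamma_e},\,b\Big),
\qquad \alpha+\sum_i\beta_i+\sum_e\gamma_e=g.
\]
By Lemma~\ref{lem:graph}, each of these is a polynomial of degree at most $2g$. \qed

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
We use induction on $\deg F$, for all graphs at once, and we may assume that $F$ is a monomial. For $F=1$ the function is constant. Otherwise it suffices to show that, for every edge $e$, the difference
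\[
\Delta_e(b)=S_\Gamma(F,b+\partial e)-S_\Gamma(F,b)
\]
is a polynomial of degree less than $\deg F$. Indeed, we then recover $S_\Gamma(F,b)$ by summing these differences along a basis of $L$, one coordinate at a time.

Write $F=x_e^pR$ with $R$ independent of $x_e$. Adding $1$ modulo $r$ to $w_e$ is a bijection from $W_r(b)$ to $W_r(b+\partial e)$. If $p=0$, this gives $\Delta_e=0$. If $p\geq1$, the bijection turns $w_e^p$ into $(w_e+1)^p$, except that for $w_e=r-1$ it gives $0$ instead of $r^p$. So $\Delta_e(b)$ is the constant term of
\[
S_\Gamma\big(((x_e+1)^p-x_e^p)R,\,b,\,r\big)-r^{p-h^1}\sum_{w\in W_r(b),\ w_e=r-1}R(w).
\]
The induction hypothesis applies to the first term. For the second there are two cases.

If $\Gamma\setminus e$ is connected, the second term is $r^{p-1}S_{\Gamma\setminus e}(R,b+\partial e,r)$. Its constant term is zero for $p\geq2$, and the induction hypothesis applies to it for $p=1$.

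If $\Gamma\setminus e$ is disconnected, let $\sigma$ be the sum of the $b_v$ over the component containing the source of $e$. Then $w_e\equiv\sigma\pmod r$ for every $w\in W_r(b)$. For large $r$, the second term is thus $r^pS_\Gamma(R,b,r)$ if $\sigma=-1$, and zero otherwise. Its constant term vanishes either way.
\end{proof}

\end{document}
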